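\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[super,sort&compress,comma]{natbib}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Vol}{\mathcal{V}}
\newcommand{\kT}{k_B T}

\begin{document}

\begin{center}
\LARGE \textbf{A size-independent variational bias for nucleation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the calculation of the free energy of a liquid cluster in a supersaturated vapor by variationally enhanced sampling.
If the bias acts on the total number of liquid-like atoms [Piaggi, Valsson and Parrinello, Faraday Discuss.\ 195, 557 (2016)], the optimum depends on the system size and the method is suited only to small systems.
We use instead the logarithm of a weighted sum of cluster densities.
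The optimum is then the cluster free energy itself, for any number of atoms $N$ and without assuming that clusters are independent.
For clusters of up to $M$ atoms, the variance per independent sample at the optimum is at most $(1+\sqrt M)^2$ whatever the barrier and the system size.
When large clusters are rare no bias can do appreciably better.
For a dilute interacting vapor we prove an explicit bound on the finite-size error, which applies for $N\ge 3M$, is uniform in the barrier height and is exponentially small in the box length.
Exponential convergence extends to every vapor that satisfies a Lee--Yang condition, whereas the conventional estimate has an error of order $1/N$.
All results are analytical.
\end{abstract}

\section{Introduction}

Nucleation controls how clouds form, how metals solidify and which crystal precipitates from a solution.
The nuclei that decide the outcome are small and short-lived, and much of what is known about them comes from molecular simulation.
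The central quantity is the free energy $F(n)$ of a cluster of $n$ atoms.
It enters the nucleation rate exponentially and must therefore be known to a fraction of $\kT$.

The condensation of a vapor is the usual testing ground for such calculations.
Large clusters are too rare to appear spontaneously, so a bias has to be applied~\cite{Torrie77}.
Ten Wolde and Frenkel biased the size of the largest cluster~\cite{tenWolde98}.
Piaggi, Valsson and Parrinello~\cite{Piaggi16} biased the total number $n_l$ of liquid-like atoms, which is more convenient in molecular dynamics.
They gave the bias the form of classical nucleation theory (CNT) and determined its two parameters by variationally enhanced sampling (VES)~\cite{Valsson14}.
However, neither variable has $F(n)$ as its free energy~\cite{Maibaum08,Goswami21}.
In ref.~\citenum{Piaggi16} the optimized supersaturation moved from 0.42(1) to 0.37(4) between 216 and 864 atoms, and the approach was recommended for small systems.
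A separate reweighting gave a curve $F(n)$ that appeared numerically to be independent of size.

Later work has corrected the sampled free energy after the simulation.
Cheng and Ceriotti deconvolved a large cluster from the background of small ones~\cite{Cheng17}.
Puibasset inverted the distribution of the largest cluster, assuming independent clusters whose number follows a Poisson law~\cite{Puibasset22,Porion24}.
The issue remains a practical one, and barriers defined in these different ways can differ by $10\,\kT$~\cite{Arnold26}.
At constant volume the depletion of the vapor is usually corrected with a capillarity model~\cite{Wedekind06,Salvalaglio16,Bal21}.
Single-cluster Monte Carlo methods give $F(n)$ directly but treat the surrounding vapor as ideal~\cite{Kusaka98,Chen01}.
To our knowledge these methods come with no bound on the finite-size or the statistical error for an interacting system.

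Here we change the bias so that no correction is needed, and we bound both errors.
The Boltzmann factor of the bias is taken to be linear in the cluster densities.
Biases of a similar algebraic form appear in parallel bias metadynamics, in particular in its version for identical variables~\cite{Pfaendtner15,Prakash18}, and in the importance sampling of unions of rare events~\cite{Karp83,Owen19}.
The use of densities amounts to the volume measure $d\Vol/\Vol$, which has been advocated on other grounds~\cite{Attard95,Corti98}.
Our contribution is to combine these ingredients into a variational principle for $F(n)$, and to prove that it has nearly optimal variance and an exponentially small finite-size error.

\section{Classical nucleation theory}

Let $\rho$ be the number density of a macroscopic metastable vapor and $c_n$ the number of clusters of $n$ atoms per unit volume.
The cluster free energy is defined by
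\begin{equation}
c_n=\rho\, e^{-\beta F(n)},
\label{eq:F}
\end{equation}
with $\beta=1/\kT$.
We set $c_0=\rho$, so that $F(0)=0$.
CNT approximates $F(n)$ by
\begin{equation}
F^{CNT}(n)=-\Delta\mu\, n+\sigma\, n^{2/3},
\label{eq:cnt}
\end{equation}
where $\Delta\mu$ is the supersaturation and $\sigma$ an effective surface energy.
We shall also need the derivative with respect to the chemical potential of the vapor,
\begin{equation}
m(n)=-\frac{\partial F(n)}{\partial\mu}.
\end{equation}
This is the excess number of atoms that appears in the nucleation theorem~\cite{Kashchiev82}.
It is close to $n-1$ in a nearly ideal vapor.

\section{Methods}

\subsection{Collective variables}

We consider $N$ atoms in a periodic cubic box of side $L$ and volume $\Vol=L^3$.
Clusters are defined as in ref.~\citenum{tenWolde98}.
Given a radius $r$, two atoms are neighbors if their distance is less than $r$, and an atom is liquid-like if it has at least $n_c$ neighbors.
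The clusters are the connected sets of neighboring liquid-like atoms.
The choice $n_c=0$ gives the criterion of Stillinger~\cite{Stillinger63}.

To keep the vapor metastable we allow only configurations in which, at a fixed radius $r_c$, no cluster has more than $M\ge2$ atoms or a diameter larger than $D$.
The second restriction is void if $D=Mr_c$.
We denote by $\langle\cdot\rangle$ the average over allowed configurations with the isothermal-isobaric weight $e^{-\beta(U+P\Vol)}\,d\mathbf R\,d\Vol$.

Let $N_n^{(r)}$ be the number of clusters of $n$ atoms at radius $r$, and let $\phi$ be a probability distribution on $(0,r_c]$.
Our collective variables are the densities
\begin{equation}
\varrho_n=\frac{N_n}{\Vol},\qquad N_n=\int\phi(dr)\,N_n^{(r)}\quad(1\le n\le M),\qquad N_0=N.
\end{equation}
If $\phi$ is concentrated at $r_c$, then $N_n$ is the usual sharp count.
A continuous density $\phi$ plays the role of a switching function.
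We assume that every size up to $M$ can be formed, in the sense that $N_n>0$ on a set of positive measure of allowed configurations of finite energy.
The finite-system counterpart of equation~\eqref{eq:F} is
\begin{equation}
F_N(n)=-\kT\log\frac{\langle\varrho_n\rangle}{\langle\varrho_0\rangle}.
\label{eq:FN}
\end{equation}
If the barostat samples $d\Vol/\Vol$ rather than $d\Vol$, it already supplies the factor $1/\Vol$, and $N_n$ should be used in place of $\varrho_n$.

\subsection{Variationally enhanced sampling}

Given a function $v(n)$, we introduce the bias
\begin{equation}
V=-\kT\log W,\qquad W=\sum_{n=0}^{M}\varrho_n\,e^{-\beta v(n)} .
\label{eq:bias}
\end{equation}
The term $n=0$ keeps $W$ positive.
For a target distribution $p(n)>0$ on $\{0,\dots,M\}$ we define
\begin{equation}
\Omega[v]=\frac1\beta\log\frac{\langle W\rangle}{\langle\sum_n\varrho_n\rangle}+\sum_n p(n)v(n).
\end{equation}
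Since $W$ is linear in the densities, its average does not involve their correlations.
Equation~\eqref{eq:FN} thus gives, with no approximation,
\begin{equation}
\Omega[v]=\frac1\beta\log\frac{\sum_n e^{-\beta[F_N(n)+v(n)]}}{\sum_n e^{-\beta F_N(n)}}+\sum_n p(n)v(n).
\label{eq:omega}
\end{equation}
This is the functional of ref.~\citenum{Valsson14}, with the cluster free energy in place of the free energy of a global variable.

The role of the histogram is played by the fractions
\begin{equation}
y_n=\frac{\varrho_n e^{-\beta v(n)}}{W},\qquad 0\le y_n\le1,\qquad\sum_n y_n=1 .
\end{equation}
Their averages in the biased ensemble are
\begin{equation}
q(n)=\langle y_n\rangle_V=\frac{\langle\varrho_n\rangle e^{-\beta v(n)}}{\langle W\rangle}
=\frac{e^{-\beta[F_N(n)+v(n)]}}{\sum_k e^{-\beta[F_N(k)+v(k)]}} .
\label{eq:q}
\end{equation}
Up to a term independent of $v$, $\beta\Omega$ equals the relative entropy $\sum_n p(n)\log[p(n)/q(n)]$.
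The minimum is therefore reached exactly when $q=p$, that is when
\begin{equation}
v(n)=-F_N(n)-\kT\log p(n)+\mathrm{const}.
\label{eq:opt}
\end{equation}
This holds however many clusters are in the box and however they interact.

\subsection{Using the CNT model for the bias}

Following ref.~\citenum{Piaggi16}, we can restrict the minimization to
\begin{equation}
v(n)=\boldsymbol\alpha\cdot\mathbf t(n)-\kT\log p(n),\qquad
\boldsymbol\alpha=(\Delta\mu,\sigma),\qquad \mathbf t(n)=(n,-n^{2/3}).
\label{eq:param}
\end{equation}
The gradient and the Hessian of equation~\eqref{eq:omega} are then
\begin{equation}
\nabla\Omega=\sum_n\mathbf t(n)\,[p(n)-q(n)],\qquad H=\beta\,\mathrm{Cov}_q(\mathbf t,\mathbf t).
\label{eq:grad}
\end{equation}
The functions $1$, $n$ and $n^{2/3}$ are linearly independent, so $H$ is positive definite.
Moreover $\min_n q(n)\to0$, and hence $\Omega\to\infty$, as $|\boldsymbol\alpha|\to\infty$.
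There is thus a unique minimizer.
By the implicit function theorem it is a smooth function of the values $F_N(n)$, and it depends on $N$ in no other way.
Any convergence rate for $F_N$ is therefore inherited by $\Delta\mu$ and $\sigma$.
If equation~\eqref{eq:cnt} is exact, the limits are the true CNT parameters.
Further terms, such as a prefactor or a curvature correction, can be added to $\mathbf t$.

\subsection{Forces and optimization algorithm}

The largest cluster was avoided in ref.~\citenum{Piaggi16} because its identity can change abruptly.
Equation~\eqref{eq:bias} singles out no cluster, and a continuous density $\phi$ also removes the jumps due to the making and breaking of bonds.
To see this, let $S(r)=\sum_{n\ge1}N_n^{(r)}e^{-\beta v(n)}$.
This is a step function of $r$ that changes by some amount $J_{ij}$ when $r$ passes the distance $r_{ij}$.
Hence
\begin{equation}
\Vol W=Ne^{-\beta v(0)}+S(0^+)+\sum_{i<j,\ r_{ij}<r_c}J_{ij}\int_{r_{ij}}^{r_c}\phi(r)\,dr .
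\end{equation}
The $J_{ij}$ depend only on the order of the distances.
When two distances cross, the sum of their jumps is unchanged and multiplies the same integral, so $W$ is continuous.
Between crossings the force on atom $i$ is
\begin{equation}
-\nabla_iV=-\frac{\kT}{\Vol W}\sum_{j}J_{ij}\,\phi(r_{ij})\,\nabla_i r_{ij}.
\end{equation}
It is piecewise continuous, like that of a truncated and shifted potential.

All the $J_{ij}$ are found by sorting the pairs closer than $r_c$ and merging clusters in that order, at a cost $O(N\log N)$.
This sweep is familiar from hierarchical clustering~\cite{Campello13}, and averaging over a threshold is the device behind the Lov\'asz extension~\cite{Lovasz83}.
The restriction to allowed configurations can be imposed by rejection in hybrid Monte Carlo~\cite{Duane87}.
Finally, equation~\eqref{eq:grad} has the same form as in ref.~\citenum{Piaggi16}.
The stochastic optimizer used there can be taken over, with $q(n)$ estimated by the time average of $y_n$.

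\section{Model details}

The atoms interact through a pair potential that is bounded below and vanishes beyond a distance $R\ge r_c$.
The truncated Lennard-Jones potential is an example.
The box side is kept above a fixed value $L_0\ge3(D+R)$.
We write $\Xi_L(z)$ for the grand partition function of the allowed configurations at activity $z$, and $\psi(z)=\lim_{L\to\infty}L^{-3}\log\Xi_L(z)$.
The state of interest has activity $z_0$ and pressure $P=\kT\psi(z_0)$, and $c_n$ is the infinite-volume limit of the grand canonical average of $\varrho_n$.
These limits exist under either of the two conditions below.
The conditions are needed only for the finite-size estimates.

The first condition describes a dilute vapor with Stillinger clusters, $n_c=0$ and $r_c=R$.
For a cluster $\gamma$ let $\ell(\gamma)$ be its diameter plus $R$, and put
\begin{equation}
Z_k=\frac1{k!}\int dx_2\cdots dx_k\;e^{-\beta U(\gamma)+\ell(\gamma)/R},\qquad b=\frac43\pi R^3,
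\end{equation}
where the integral is over allowed clusters of $k$ atoms with $x_1=0$.
We require that for some $\eta$
\begin{equation}
5bz_0\le\eta\le\frac15,\qquad\sum_{k=2}^{M}kZ_k\,z_0^{k-1}e^{2\eta k}\le\frac14 .
\tag{D}
\end{equation}
This involves only isolated clusters.
It says that the density is low and that most atoms are monomers.

The second condition applies to any $n_c$, $r_c$ and density.
For each $1\le n\le M$, let $\Xi_L(z,h)$ be the partition function with the additional weight $e^{hN_n}$.
We require that for some $\delta>0$ and all large $L$
\begin{equation}
\Xi_L(z,h)\ne0\quad\text{for complex $z,h$ with}\quad\mathrm{dist}(z,[0,z_0])<\delta,\ \ |h|<\delta .
\tag{LY}
\end{equation}
This expresses, in the sense of Yang and Lee~\cite{Yang52}, that the restricted vapor meets no phase transition as it is compressed from the ideal gas to the state of interest.

Both conditions can be checked for Stillinger clusters at low temperature, the regime of the rigorous droplet theory of ref.~\citenum{Jansen15}.
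Let $z_0=e^{\beta\mu}$ with $\mu<0$, let $E_k$ be the lowest energy of $k$ atoms, and let $G(k)=E_k-k\mu$.
The vapor is supersaturated when $G$ becomes negative at large $k$.
We have $Z_kz_0^k\le C_ke^{-\beta G(k)}$ with $C_k$ independent of $\beta$.
Therefore (D) holds with $\eta=1/5$ at all low enough temperatures if $G(k)>G(1)$ for $2\le k\le M$.
For a profile of the CNT shape this allows $M$ to lie well beyond the critical size.
Condition (LY) follows from (D), and at low temperature it also follows from $G(k)>0$ for $k\le M$ alone (see the Supplementary Information, SI).
Since $G$ is subadditive, the largest $M$ with the latter property always includes the top of the barrier.

\section{Results}

We begin with the statistical error.
Suppose that $K$ independent configurations are drawn with an arbitrary bias $V'$, and that equation~\eqref{eq:FN} is evaluated by reweighting.
Linearizing the estimator shows that the error in $\beta F_N(n)$ is asymptotically normal with variance $\Sigma_n/K$, where
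\begin{equation}
\Sigma_n[V']=\langle e^{-\beta V'}\rangle\,\big\langle (X_n-X_0)^2e^{\beta V'}\big\rangle,\qquad X_n=\frac{\varrho_n}{\langle\varrho_n\rangle}.
\label{eq:Sigma}
\end{equation}
Let $\mathcal E_n$ be the event that the largest cluster has $n$ atoms, and define $\chi$ by
\begin{equation}
1-\chi=\frac1M\sum_{n=1}^M\langle X_n\mathbf 1_{\mathcal E_n}\rangle .
\end{equation}
For sharp counts $\chi$ is the fraction of clusters that share the box with a larger one, averaged over the $M$ sizes.

\medskip\noindent
\textbf{Result 1.}
\textit{For the bias \eqref{eq:bias}, $\Sigma_n\le1/q(n)+1/q(0)$.
In particular, at the optimum \eqref{eq:opt} with $p(0)=1/(1+\sqrt M)$ and $p(n)=1/(M+\sqrt M)$ for $n\ge1$,}
\begin{equation}
\max_n\Sigma_n\le(1+\sqrt M)^2 .
\label{eq:upper}
\end{equation}
\textit{For every bias $V'$, whatever variables it depends on,}
\begin{equation}
\max_n\Sigma_n[V']\ge(1-\chi)^2M-2 .
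\label{eq:lower}
\end{equation}

The upper bound follows from $0\le y_n\le1$.
Indeed, for our bias equation~\eqref{eq:Sigma} reads
\begin{equation}
\Sigma_n=\Big\langle\Big(\frac{y_n}{q(n)}-\frac{y_0}{q(0)}\Big)^2\Big\rangle_V
\le\frac{\langle y_n^2\rangle_V}{q(n)^2}+\frac{\langle y_0^2\rangle_V}{q(0)^2}\le\frac1{q(n)}+\frac1{q(0)} .
\end{equation}
For the lower bound we sum equation~\eqref{eq:Sigma} over $n$ and use the Cauchy--Schwarz inequality.
Since the events $\mathcal E_n$ are disjoint and $\langle X_0\rangle=1$,
\begin{equation}
\Big(\sum_{n=1}^M\Sigma_n\Big)^{1/2}\ge\Big\langle\Big[\sum_{n=1}^M(X_n-X_0)^2\Big]^{1/2}\Big\rangle
\ge\sum_{n=1}^M\langle(X_n-X_0)\mathbf 1_{\mathcal E_n}\rangle\ge(1-\chi)M-1 .
\end{equation}
If $(1-\chi)M\ge1$, squaring and dividing by $M$ gives equation~\eqref{eq:lower}.
Otherwise that bound is trivial.

Neither the barrier nor $N$ appears in equation~\eqref{eq:upper}, and the ratio of the two bounds tends to one for large $M$ and small $\chi$.
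If the CNT form \eqref{eq:param} is used and reproduces $F_N$ to within $\pm\Delta$, equation~\eqref{eq:q} gives $q\ge e^{-2\beta\Delta}p$.
The upper bound is then multiplied by $e^{2\beta\Delta}$.
An imperfect model thus costs sampling time, but the reweighted $F_N$ remains correct.

The variable $n_l$ cannot achieve this in a large box, whatever the functional form of the bias.
We show this in the model of ref.~\citenum{Cheng17}, in which the volume is fixed, the $N_k$ are independent Poisson variables with means $\lambda_k=Ne^{-\beta F(k)}$, and $n_l=\sum_k kN_k$.

\medskip\noindent
\textbf{Result 2.}
\textit{In this model, if $\lambda_n<1$, every bias that depends only on $n_l$ has}
\begin{equation}
\Sigma_n\ge\frac{(1-\lambda_n)^2}{\lambda_n}\exp\Big[-\frac{n(n+1)}{2\lambda_1}\Big].
\label{eq:nl}
\end{equation}

The proof is in the SI.
Unbiased sampling has $\Sigma_n=1/\lambda_n$.
Once $\lambda_1$ exceeds $n(n+1)/2$, a bias on $n_l$ therefore gains at most a factor $e/(1-\lambda_n)^2$ over no bias at all.
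Its variance grows like $e^{\beta F(n)}/N$, while equation~\eqref{eq:upper} continues to hold for the bias \eqref{eq:bias}.

We now come to the distance between $F_N$ and the macroscopic free energy $F$.
The difficulty is that a relative error is needed for exponentially rare clusters that may contain a sizeable fraction of all the atoms.
Let $L_N=(N/z_0)^{1/3}$ be the nominal box length.

\medskip\noindent
\textbf{Result 3.}
\textit{Assume} (D).
\textit{Let $N\ge3M$ and $L_N\ge2L_0$, and suppose that}
\begin{equation}
\varepsilon=\frac6\eta\,e^{-\eta N/4}+N^2\exp\Big[-\frac{L_N/4-D}{R}\Big]
\label{eq:eps}
\end{equation}
\textit{is at most $1/4$.
Then}
\begin{equation}
\max_{n\le M}\,|F_N(n)-F(n)|\le3\varepsilon\,\kT .
\label{eq:dilute}
\end{equation}

The first term in equation~\eqref{eq:eps} is due to the fixed number of atoms and the second to the periodic images.
There are no hidden constants, and the barrier can be arbitrarily high.
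For instance, if (D) holds with $\eta=1/5$, $M=120$, $D=4R$ and $z_0R^3=5\times10^{-4}$, and if $L_0=15R$, then 360 atoms give every $F(n)$ to better than $0.005\,\kT$.

The mechanism can be seen in a vapor of noninteracting clusters.
There $\Xi_L=e^{\Vol\psi(z)}$, and integration over the volume gives $1/[\beta P-\psi(z)]$, which has a simple pole at $z_0$.
Inserting the density $\varrho_n$ multiplies this function by $c_n(z)$, and the residue contains $c_n(z_0)$ with no correction.
Inserting the number $N_n$ brings an extra factor $\Vol$ and a double pole, which produces a $1/N$ term.
The proof in the SI shows that the simple pole survives the interactions.
The same picture holds beyond the dilute regime, although without explicit constants.

\medskip\noindent
\textbf{Result 4.}
\textit{Assume} (LY).
\textit{There is a $\kappa>0$ such that, as $N\to\infty$ at fixed $M$,}
\begin{align}
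F_N(n)&=F(n)+O\big(e^{-\kappa N^{1/3}}\big),\label{eq:general}\\
-\kT\log\frac{\langle N_n\rangle}{N}&=F(n)-\kT\log\Big[1-\frac{m(n)}N\Big]+O\big(e^{-\kappa N^{1/3}}\big).\label{eq:conv}
\end{align}
\textit{The optimized $\Delta\mu$ and $\sigma$ converge to their macroscopic values at the rate in equation \eqref{eq:general}.}

\medskip
The left side of equation~\eqref{eq:conv} is the conventional definition of the cluster free energy.
A $1/N$ term is what one expects on changing ensemble~\cite{Lebowitz67}, and it is left over by any procedure that reconstructs $\langle N_n\rangle$, however accurately.
With $m=n-1$ it amounts to $0.4\,\kT$ for $n=120$ and $N=360$.
It is absent if the barostat samples $d\Vol/\Vol$, since the conventional definition then coincides with $F_N$.
We have not determined which case applies to the data of ref.~\citenum{Piaggi16}.

\section{Discussion and conclusions}

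We have shown that the variational approach to nucleation can be freed from its restriction to small systems.
With the bias \eqref{eq:bias} the quantity being optimized is the cluster free energy, and no deconvolution or independence assumption is involved.
The number of independent samples needed for a given accuracy is proportional to $M$, and this cannot be improved when large clusters are rare.
The optimum approaches the thermodynamic limit exponentially fast in the box length.
The size independence of $F(n)$, which was a numerical observation in ref.~\citenum{Piaggi16}, thus becomes a theorem under (D) or (LY), and it extends to the variational parameters themselves.

Some limitations should be kept in mind.
We have performed no simulations.
Results 1 and 2 count independent samples, and we have not bounded the correlation time of the biased dynamics or the time needed for the optimization.
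Slow variables other than the cluster size would affect this method as they affect others.
The state point of ref.~\citenum{Piaggi16} is too dense for (D).
The variational principle and Result 1 apply there unconditionally, but (LY) is an assumption and the constants in Result 4 are not known.

The variational principle and Result 1 use nothing about the nature of the clusters, so they apply equally to crystallites and bubbles.
The finite-size proofs are specific to condensation.
Extending them to crystallization from the melt, and from free energies to rates, is a natural next step.

\section*{Supplementary Information}

\subsection*{S1. Bias on the number of liquid-like atoms}

Let $\mathcal P(s)$ be the distribution of $n_l$.
Here $X_0=1$ and $X_n=N_n/\lambda_n$.
For a bias that depends only on $n_l$, equation~\eqref{eq:Sigma} and the Cauchy--Schwarz inequality give
\begin{equation}
\sqrt{\Sigma_n}\ge\sum_s\Big[\mathcal P(s)\,\big\langle(X_n-1)^2\mathbf 1_{n_l=s}\big\rangle\Big]^{1/2}.
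\end{equation}
Since $N_n$ is a nonnegative integer and $\lambda_n<1$, we have $(N_n-\lambda_n)^2\ge(1-\lambda_n)^2N_n$.
For Poisson variables $\langle N_n\mathbf 1_{n_l=s}\rangle=\lambda_n\mathcal P(s-n)$.
Hence
\begin{equation}
\Sigma_n\ge\frac{(1-\lambda_n)^2}{\lambda_n}\,\mathcal B^2,\qquad\mathcal B=\sum_s\sqrt{\mathcal P(s)\mathcal P(s-n)} .
\end{equation}
The distribution $\mathcal P$ is the convolution of the law of $N_1$ with another distribution.
By the Cauchy--Schwarz inequality, convolution cannot decrease $\mathcal B$.
Evaluating $\mathcal B$ for $N_1$ alone and applying Jensen's inequality to the convex function of $N_1$ that results, we find
\begin{equation}
\mathcal B\ge\Big\langle\prod_{j=1}^n\Big(\frac{\lambda_1}{N_1+j}\Big)^{1/2}\Big\rangle
\ge\prod_{j=1}^n\Big(1+\frac j{\lambda_1}\Big)^{-1/2}\ge e^{-n(n+1)/4\lambda_1}.
\end{equation}
This proves Result 2.

\subsection*{S2. The dilute vapor}

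\paragraph{Cluster expansion.}
In this section a cluster means a Stillinger cluster at radius $R$, and $|\gamma|$ is its number of atoms.
Let $\zeta_z(d\gamma)=z^ke^{-\beta U}dx_1\cdots dx_k/k!$ on allowed clusters of $k$ atoms, and let $\zeta_z^0$ be the same measure with $x_1=0$.
Since $L\ge3(D+R)$, the allowed clusters in the box are the same as in free space.
We write $\gamma\nsim\gamma'$ if two clusters come closer than $R$.
Then $\Xi_L$ is the partition function of a gas of clusters whose only interaction is that $\gamma\nsim\gamma'$ is forbidden.

We use the Koteck\'y--Preiss criterion~\cite{KP86} in the form given in Theorem 1 of ref.~\citenum{Ueltschi04}.
Let $\zeta$ be a complex measure, and suppose that a function $a\ge0$ satisfies $\int e^a\,d|\zeta|<\infty$ and
\begin{equation}
\int_{\gamma'\nsim\gamma}e^{a(\gamma')}\,|\zeta|(d\gamma')\le a(\gamma)\quad\text{for all }\gamma .
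\label{eq:KP}
\end{equation}
Then the partition function is the exponential of an absolutely convergent integral $\int\tau(d\Gamma)$.
Here a diagram $\Gamma=(\gamma_1,\dots,\gamma_j)$ is a sequence of clusters connected by the relation $\nsim$, and $\tau$ is $\prod_i\zeta(d\gamma_i)$ times a factor that depends only on the graph of this relation.
The estimate in that theorem, integrated over $\gamma_1$, gives
\begin{equation}
\int|\tau|\le\int e^a\,d|\zeta|,\qquad\int_{\Gamma\nsim\gamma}|\tau|\le a(\gamma),
\end{equation}
where $\Gamma\nsim\gamma$ means that some member of $\Gamma$ is closer than $R$ to $\gamma$.

Put $z_1=z_0e^\eta$.
We apply the criterion to the measure $e^{\ell/R}\zeta_{z_1}$ with $a(\gamma)=\eta|\gamma|$.
The translates of $\gamma'$ with $\gamma'\nsim\gamma$ fill a volume of at most $b|\gamma||\gamma'|$.
By (D) and $Z_1=e$,
\begin{equation}
\sum_{k=1}^MkZ_kz_0^ke^{2\eta k}\le\big(e^{7/5}+\tfrac14\big)z_0<5z_0 ,
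\end{equation}
so equation~\eqref{eq:KP} holds strictly.
There is thus room for a slightly larger activity and a small field $h$, which shows that (D) implies (LY).
Similarly, if $G(k)>0$ for $k\le M$, then $b\sum_kkZ_k(2z_0)^ke^{2k}\le1$ at low temperature.
Equation~\eqref{eq:KP} then holds with $a=|\gamma|$ for $|z|\le2z_0$ and $|h|\le1$, which again gives (LY).

We return to (D), and denote by $\tau_z$ the diagram measure built from $\zeta_z$.
With $\ell(\Gamma)=\sum_i\ell(\gamma_i)$ we have, for $|z|\le z_1$,
\begin{equation}
\frac1\Vol\int e^{\ell(\Gamma)/R}|\tau_z|\le5z_0,\qquad\int_{\Gamma\nsim\gamma}e^{\ell(\Gamma)/R}|\tau_z|\le\eta|\gamma| .
\label{eq:bounds}
\end{equation}
These bounds also hold in free space, where division by $\Vol$ means fixing the first atom.
The free-space diagrams define $\psi(z)$ and $w_\gamma(z)=\int_{\Gamma\nsim\gamma}\tau_z$.
Since $\ell(\Gamma)\ge R$, we have $|w_\gamma|\le\eta|\gamma|/e$.

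\paragraph{Periodic images.}
Let $\Xi_{L,\gamma}(z)$ be the partition function of the vapor in the presence of a fixed cluster $\gamma$.
Its logarithm is obtained from $\log\Xi_L$ by omitting the diagrams with $\Gamma\nsim\gamma$.
A diagram with $\ell(\Gamma)<L/2$ has diameter less than $L/2$ and is the same in the box as in free space.
The same is true of a diagram attached to $\gamma$ if $\ell(\Gamma)<L/2-D$.
Bounding the remaining diagrams by equation~\eqref{eq:bounds}, we find for $|z|\le z_1$
\begin{align}
|\log\Xi_L-\Vol\psi|&\le10z_0L^3e^{-L/2R}\le1.03,\label{eq:img1}\\
|\log\Xi_{L,\gamma}-\Vol\psi+w_\gamma|&\le10z_0L^3e^{-L/2R}+2\eta M\,e^{(D-L/2)/R}\equiv\delta_L .\label{eq:img2}
\end{align}
In the first line we took the maximum over $L$ and used $bz_0\le1/25$.

Each $N_n$, including $N_0$, is a sum over clusters of a nonnegative quantity $N_n(\gamma)$.
The probability density of $\gamma$ is $\zeta_z\,\Xi_{L,\gamma}/\Xi_L$, so in the limit $L\to\infty$
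\begin{equation}
c_n=\int\zeta^0_{z_0}(d\gamma)\,N_n(\gamma)\,e^{-w_\gamma(z_0)},\qquad z\psi'(z)=\int\zeta_z^0(d\gamma)\,|\gamma|\,e^{-w_\gamma(z)} .
\label{eq:cn}
\end{equation}
Separating the monomers in the second formula and using (D) gives, for $|z|\le z_1$,
\begin{equation}
|\psi'(z)-1|\le e^{\eta/e}-1+\frac1{4e}<\frac15 .
\end{equation}
Let $f(z)=\psi(z)-\beta P$.
It follows that $0.8|z-z_0|\le|f(z)|\le1.2|z-z_0|$, so $z_0$ is the only zero of $f$ in the disc.
We also have $\rho=z_0\psi'(z_0)\le1.2z_0$, and $\mathrm{Re}f(z)\le f(|z|)$ because $\Xi_L$ has nonnegative coefficients.
On the circle $|z|=z_1$ we therefore have
\begin{equation}
|f(z)|\ge0.8\,\eta z_0,\qquad\mathrm{Re}f(z)\le f(z_1)\le\tfrac43\eta z_0 .
\label{eq:circle}
\end{equation}

\paragraph{Integration over the volume.}
We write $[z^k]$ for the coefficient of $z^k$.
The integral over the position of $\gamma$ cancels the factor $1/\Vol$ in $\varrho_n$.
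Hence, with a proportionality constant that does not depend on $n$,
\begin{equation}
\langle\varrho_n\rangle\propto\int\zeta_{z_0}^0(d\gamma)\,N_n(\gamma)\,I_\gamma,\qquad
I_\gamma=z_0^k\int_{L_0^3}^\infty d\Vol\,e^{-\beta P\Vol}\,[z^k]\,\Xi_{L,\gamma}(z),
\label{eq:I}
\end{equation}
where $k=N-|\gamma|$.
We shall show that for every allowed $\gamma$
\begin{equation}
\big|\rho\,e^{w_\gamma(z_0)}I_\gamma-1\big|\le\varepsilon .
\label{eq:claim}
\end{equation}
Comparing equations~\eqref{eq:cn} and \eqref{eq:I} then gives $\beta|F_N-F|\le\log[(1+\varepsilon)/(1-\varepsilon)]\le3\varepsilon$, which is Result 3.
The bound is uniform in the barrier because the weight of $\gamma$ is the same in these two equations and never has to be estimated from below.

We split the integral at $\Vol_1=N/8z_0$, that is at $L_1=L_N/2$.
Since $N\ge3M$, equation~\eqref{eq:circle} gives
\begin{equation}
-\eta k+\Vol_1f(z_1)+\frac{2\eta M}e\le-\eta N\Big(1-\frac13-\frac16-\frac2{3e}\Big)\le-\frac{\eta N}4 .
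\label{eq:expo}
\end{equation}
There are three contributions to equation~\eqref{eq:claim}.

(i) For $\Vol<\Vol_1$ we use $z_0^k[z^k]\Xi_{L,\gamma}\le e^{-\eta k}\,\Xi_L(z_1)$ and equation~\eqref{eq:img1}.
The contribution is at most
\begin{equation}
\rho\,e^{\eta M/e}\,e^{-\eta k+1.03}\,\frac{e^{\Vol_1f(z_1)}}{f(z_1)}\le\frac{4.3}\eta\,e^{-\eta N/4}.
\end{equation}

(ii) For $\Vol>\Vol_1$ we first replace $\Xi_{L,\gamma}$ by $e^{\Vol\psi-w_\gamma}$.
On a circle $|z|<z_0$ we have $\mathrm{Re}f<0$, so the volume integral can be done first.
It gives
\begin{equation}
z_0^k\,[z^k]\;\frac{e^{\Vol_1f(z)-w_\gamma(z)}}{-f(z)} .
\end{equation}
We write the coefficient as a Cauchy integral and expand the contour to $|z|=z_1$.
The pole at $z_0$ contributes exactly $e^{-w_\gamma(z_0)}/\rho$, which cancels the term $-1$ in equation~\eqref{eq:claim}.
By equations~\eqref{eq:circle} and \eqref{eq:expo}, the outer circle contributes at most $(1.5/\eta)e^{-\eta N/4}$.

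(iii) It remains to bound the error of this replacement.
On $|z|=z_0$ we have $|\Xi_{L,\gamma}(z)|\le\Xi_{L,\gamma}(z_0)$, so equation~\eqref{eq:img2} gives
\begin{equation}
\big|\Xi_{L,\gamma}(z)-e^{\Vol\psi(z)-w_\gamma(z)}\big|\le e^{\beta P\Vol-w_\gamma(z_0)}\,e^{\delta_L}(e^{\delta_L}-1).
\end{equation}
By Cauchy's estimate the contribution is at most $\rho\int_{\Vol_1}^\infty e^{\delta_L}(e^{\delta_L}-1)\,d\Vol$.
For $L\ge L_1$ we have $2\eta M\le2z_0L^3$, and hence $\delta_L\le12z_0L^3e^{(D-L/2)/R}$.
The assumption $\varepsilon\le1/4$ forces $N\ge96$, $L_1\ge20R$ and $\delta_L\le0.01$.
Thus $e^{\delta_L}(e^{\delta_L}-1)\le2\delta_L$.
Moreover $L^5e^{-L/4R}$ decreases for $L\ge20R$, so the contribution is at most
\begin{equation}
72\rho z_0\int_{L_1}^\infty L^5e^{(D-L/2)/R}\,dL\le\frac{72}5\,\rho z_0L_1^6\,e^{(D-L_1/2)/R}\le N^2e^{(D-L_N/4)/R}.
\end{equation}
The three contributions add up to at most $\varepsilon$, which proves equation~\eqref{eq:claim}.

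\subsection*{S3. The general vapor}

In this section $C$ and $\kappa$ are positive constants that do not depend on $L$ or $N$ and may change from line to line.
Let $\omega(\mathbf R)$ be $e^{-\beta U}$ on allowed configurations and zero otherwise.
We need three properties.

(a) A set of diameter less than $r_c$ contains at most $\max(M,n_c)$ atoms, since any larger number would belong to a single forbidden cluster.
Hence $N\le\rho_{\max}\Vol$ for some constant $\rho_{\max}$.

(b) Removing atoms preserves the allowed set.
Together with (a), this shows that adding an atom multiplies $\omega$ by at most a constant $e^{\beta B}$.

(c) The weight $\omega$ factorizes, and $N_n$ is additive, over groups of atoms that are farther apart than $R$.
The size of the cluster containing a given atom, and whether that cluster is allowed, are determined by the atoms within $R_*=(M+1)R$ of it.

\paragraph{Periodic images.}
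Exponentially small corrections in periodic boxes are known for lattice models~\cite{Borgs90}.
We derive them from (LY) by the interpolation argument of Barvinok~\cite{Barvinok16}.
Let $\mathcal D$ be the convex domain of $z$ in (LY), and let $\psi_L(z,h)=L^{-3}\log\Xi_L(z,h)$ be the branch that vanishes at $z=0$.
By (b), $\mathrm{Re}\,\psi_L\le|z|e^{\beta B+\delta}\le C$.
The coefficient of $z^k$ in $\psi_L$ is the integral of the $k$-point Ursell function of the weight $\omega e^{hN_n}$, divided by $k!L^3$.
By (c) this function vanishes unless the $k$ atoms are connected at distance $R$.
For $k\le L/2R$ the coefficient is therefore the same as in free space.

We map the unit disc conformally onto $\mathcal D$, keeping the origin fixed.
An analytic function on the unit disc that vanishes at the origin and has real part at most $C$ has Taylor coefficients of modulus at most $2C$.
For $L'>L$ the transformed $\psi_L$ and $\psi_{L'}$ agree up to order $L/2R$.
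They therefore differ by at most $4Ct^{L/2R}/(1-t)$ on the disc of radius $t<1$.
Hence $\psi_L$ converges with an error $O(e^{-\kappa L})$, uniformly for $z$ in compact subsets of $\mathcal D$ and $|h|<\delta$.
By Cauchy's estimate so do $z\,\partial_z\psi_L$ and $\partial_h\psi_L$ at $h=0$, which are the grand canonical averages of $\varrho_0$ and $\varrho_n$.

Let $A$ be one of $1,\varrho_0,\dots,\varrho_M$.
We write $z=z_0e^\nu$, denote the limiting average of $A$ by $a(\nu)$, and put $f(\nu)=\psi(z_0e^\nu)-\beta P$.
We define
\begin{equation}
Y_\Vol(\nu)=e^{-\beta P\Vol}\sum_N\frac{z^N}{N!}\int d\mathbf R\;\omega A .
\end{equation}
We have shown that in a small square $|\mathrm{Re}\,\nu|,|\mathrm{Im}\,\nu|\le s$
\begin{equation}
Y_\Vol(\nu)=e^{\Vol f(\nu)}\big[a(\nu)+O(e^{-\kappa L})\big].
\label{eq:Y1}
\end{equation}

\paragraph{Decay away from the real axis.}
We use a conditioning argument of the type introduced by Dobrushin and Tirozzi~\cite{Dobrushin77}, in the grand canonical ensemble at a real $z$ close to $z_0$.
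We divide the contribution of each cluster to $N_n$ equally among its atoms.
By translation invariance, in the average of $\varrho_ne^{i\theta N}$ we may replace $\varrho_n$ by the corresponding density in a fixed cube $\Lambda_0$ of side $R$, which is bounded by (a).
We then choose at least $\kappa\Vol$ cubes of side $3R$ that are farther than $2R_*$ from one another and from $\Lambda_0$, and condition on the atoms outside them.
By (c) the density in $\Lambda_0$ is then fixed and the contents of the cubes are independent.

Let $P_j$ be the conditional probability that a given cube contains $j$ atoms.
By (b), $P_0\ge\exp(-27R^3ze^{\beta B})$.
Placing one atom in the central cube of side $R$ leaves $\omega$ unchanged, so $P_1\ge zR^3P_0$.
Moreover
\begin{equation}
\Big|\sum_jP_je^{ij\theta}\Big|^2\le1-2P_0P_1(1-\cos\theta).
\end{equation}
Taking the product over the cubes we find a constant $\kappa_0>0$ such that, for $|x|\le s$ and all $\theta$,
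\begin{equation}
|Y_\Vol(x+i\theta)|\le C\exp\big\{\Vol\,[f(x)-\kappa_0(1-\cos\theta)]\big\}.
\label{eq:Y2}
\end{equation}
Comparison with equation~\eqref{eq:Y1} for $A=1$ shows that in the square
\begin{equation}
\mathrm{Re}f(x+i\theta)\le f(x)-\kappa_0(1-\cos\theta).
\label{eq:Ref}
\end{equation}
The same estimate of $P_0$, applied to larger cubes, shows that each contains an isolated group with $N_n>0$ with probability bounded below.
Hence $c_n>0$ and $f'(0)=\rho>0$.
We take $s$ so small that $\nu=0$ is the only zero of $f$ in the square.

\paragraph{Integration over the volume.}
Let $Q_N[A]=(z_0^N/N!)\int d\Vol\,d\mathbf R\;e^{-\beta P\Vol}\omega A$, so that $\langle A\rangle=Q_N[A]/Q_N[1]$.
By (a) we may start the volume integral at $\Vol_1=N/2\rho_{\max}$.
Fourier inversion along $\mathrm{Re}\,\nu=x=-1/N$ gives
\begin{equation}
Q_N[A]=\int_{\Vol_1}^\infty d\Vol\;\frac1{2\pi i}\int_{x-i\pi}^{x+i\pi}d\nu\;e^{-N\nu}\,Y_\Vol(\nu).
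\end{equation}
On this line $|e^{-N\nu}|=e$ and $f(x)<0$.
By equation~\eqref{eq:Y2} the part with $|\mathrm{Im}\,\nu|>s$ is $O(e^{-\kappa N})$.
In the remaining part we insert equation~\eqref{eq:Y1}.
Its error term integrates to $O(e^{-\kappa N^{1/3}})$, and therefore
\begin{equation}
Q_N[A]=\frac1{2\pi i}\int_{x-is}^{x+is}d\nu\;a(\nu)\,\frac{e^{-N\nu+\Vol_1f(\nu)}}{-f(\nu)}+O\big(e^{-\kappa N^{1/3}}\big).
\end{equation}
We deform the path into the other three sides of the rectangle that extends to $\mathrm{Re}\,\nu=s$.
For real $\nu\ge0$ we have $f(\nu)\le\rho_{\max}\nu$, and thus $-N\nu+\Vol_1f(\nu)\le-N\nu/2$.
Together with equation~\eqref{eq:Ref}, this makes the integrand $O(e^{-\kappa N})$ on all three sides.
Only the pole at $\nu=0$ is left, and
\begin{equation}
Q_N[A]=\frac{a(0)}\rho+O\big(e^{-\kappa N^{1/3}}\big).
\end{equation}
Taking the ratio for $A=\varrho_n$ and $A=\varrho_0$ proves equation~\eqref{eq:general}.
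The statement about $\Delta\mu$ and $\sigma$ follows from the smoothness established after equation~\eqref{eq:grad}.

For $N_n=\Vol\varrho_n$ the argument is the same, except that the volume integral gives $e^{\Vol_1f}(1-\Vol_1f)/f^2$.
This differs from $1/f^2$ by an analytic function.
With primes denoting derivatives at $\nu=0$, we have $f=\rho\nu+\rho'\nu^2/2+\cdots$, and the double pole gives
\begin{equation}
Q_N[N_n]=\frac{c_n}{\rho^2}\Big[N+\frac{\rho'}\rho-\frac{c_n'}{c_n}\Big]+O\big(e^{-\kappa N^{1/3}}\big).
\end{equation}
Since $c_n'/c_n-\rho'/\rho=m(n)$, division by $NQ_N[1]$ proves equation~\eqref{eq:conv} and completes the proof of Result 4.

\end{document}
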